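# FITTING AN ERROR DISTRIBUTION IN HETEROSCEDASTIC TIME SERIES: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Koul and Ling (2006) expanded a weighted residual empirical process in heteroscedastic time series and used the expansion to test the fit of an error distribution. We characterize the error distributions for which this uniform expansion holds. We also prove it without Fisher information or second moments of the model derivatives. An $L_2$ version gives a test with the classical Cramér–von Mises null limit, free of both the model and the fitted distribution. The test accepts any root-$n$ consistent estimator, needs no symmetry or orthogonality, and allows discontinuous densities. For the underlying theorem on predictable location and scale perturbations, we show that a Dini condition, weaker than the usual entropy condition, is necessary and sufficient whenever the perturbations decay at least like the reciprocal of some iterated logarithm. A counterexample shows that this rate restriction cannot be dropped.

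*Key words and phrases.* Goodness-of-fit test, weighted empirical process, martingale chaining, Dini condition.

## 1. Introduction

Consider a stationary and ergodic time series satisfying

$$y_i=\mu_i(\theta)+\sigma_i(\theta)\eta_i,\qquad i\in\mathbb Z,\tag{1.1}$$

where $\theta$ is an interior point of a Euclidean parameter set $\Theta$. For $i\ge1$, let $\mathcal F_i$ be generated by an initial $\sigma$-field $\mathcal F_0$ and $\eta_1,\dots,\eta_i$. The functions $\mu_i$ and $\sigma_i=\sqrt{h_i}>0$ are predictable, that is, $\mathcal F_{i-1}$-measurable. The error $\eta_i$ is independent of $\mathcal F_{i-1}$ and has distribution function (d.f.) $F$. We wish to test $H_0:F=F_0$ for a given $F_0$.

Koul and Ling [11] base a test on a uniform expansion of a weighted residual empirical process, their Theorem 2.1. They assume finite Fisher information, orthogonal location and scale scores, square integrable model derivatives and an efficient estimator. Under a further orthogonality condition on the model, their null limit depends only on $F_0$. Their main tool is their Theorem 4.1, which extends a theorem of Koul and Ossiander [12] to scale perturbations for errors with a positive bounded density and a finite mean.

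Later work on residual empirical processes includes Johansen and Nielsen [7] and Berenguer-Rico, Johansen and Nielsen [3], who allow unbounded marks, and Francq and Zakoïan [6], who treat general conditional location–scale models. These papers give sufficient conditions involving a regular density. Distribution free tests are available through Khmaladze's martingale transform; see Bai [1] and Khmaladze and Koul [8]. That transform is built from the score function and requires finite Fisher information. In [8], convergence on the whole line also uses tail conditions.

In online learning it is known that predictable conditional distributions can destroy uniform convergence of the empirical d.f. [16], and that smoothness constraints restore it [4, 14]. We are not aware of an exact criterion at the root-$n$ scale of [11, 12].

Section 2 gives the improved expansion, its converse and the new test. Section 3 applies them to ARMA–GARCH and other models. Section 4 contains the main technical result, a necessary and sufficient condition for Theorem 4.1 of [11], and the proof of the expansion. Its key step is a martingale inequality that replaces the chaining bound $\sum_k(2^kq_k)^{1/2}$ by essentially $(\sum_k2^kq_k)^{1/2}$, where $q_k$ bounds the cell probabilities at level $k$.

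## 2. Test statistics and the main results

Let $w_i(s)$ be predictable weights in $\mathbb R^r$. We assume that $\mu_i,\sigma_i,w_i$ are continuous in $s$ and that $(\eta_i,\mu_i,\sigma_i,w_i)$ is stationary and ergodic. Put $\eta_i(s)=(y_i-\mu_i(s))/\sigma_i(s)$, write $w_i=w_i(\theta)$, and define

$$K_n(x,s)=n^{-1/2}\sum_{i=1}^nw_i(s)[I(\eta_i(s)\le x)-F_0(x)],$$

$$d_i(s)=\frac1{\sigma_i(\theta)}\begin{pmatrix}\mu_i(s)-\mu_i(\theta)\\ \sigma_i(s)-\sigma_i(\theta)\end{pmatrix},\qquad e(x)=\begin{pmatrix}1\\x\end{pmatrix}.$$

Thus $\eta_i(s)\le x$ if and only if $\eta_i\le x+e(x)'d_i(s)$. We assume the following on some ball $U$ about $\theta$.

**(2.1)** $E\|w_1\|^2<\infty$, and the Lipschitz constant $L_i$ of $w_i(\cdot)$ on $U$ is integrable.

**(2.2)** Almost surely, $d_i$ has a derivative $\dot d_i$ at $\theta$ and $S_i:=\sup_{s\in U\setminus\{\theta\}}\|d_i(s)\|/\|s-\theta\|$ is finite. Moreover, $E\|w_1\|S_1<\infty$.

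We use two conditions on a density $f_0$ of $F_0$, the second of which implies the first:

$$\int(1+x^2)f_0^3(x)\,dx<\infty,\tag{2.3}$$

$$f_0\text{ is continuous and }xf_0(x)\to0\text{ as }|x|\to\infty.\tag{2.4}$$

Let $\|\cdot\|_2$ be the norm of $L_2(F_0)$, and put

$$R_n(x,t)=K_n(x,\theta+n^{-1/2}t)-K_n(x,\theta)-f_0(x)E[w_1e(x)'\dot d_1]\,t.$$

**THEOREM 2.1.** *Assume $H_0$, (2.1) and (2.2), and let $0<b<\infty$.*

(a) *Under (2.3), $\sup_{\|t\|\le b}\|R_n(\cdot,t)\|_2=o_p(1)$.*

(b) *Under (2.4), $\sup_{x\in\mathbb R,\|t\|\le b}\|R_n(x,t)\|=o_p(1)$.*

(c) *Conversely, let $F_0$ be any d.f. and $f_0$ any real function. Suppose the conclusion of (b) holds with $b=1$ in the model $\mu_i(s)=s_1$, $\sigma_i(s)=s_2$, $\theta=(0,1)'$, $w_i\equiv1$. Then $f_0$ is a density of $F_0$ satisfying (2.4).*

The proof is in Section 4.

Part (b) contains Theorem 2.1 of [11]. For the weights used there, their conditions (2.5) and (2.6) give (2.1) and $ES_1^2<\infty$ by the mean value theorem. Finite Fisher information makes the derivatives of $f_0$ and $xf_0$ integrable, which gives (2.4). Continuity conditions like (2.4) are familiar as sufficient conditions [10, Chapter 8], and part (c) shows that (2.4) cannot be weakened. Condition (2.3) says only that the drift functions $f_0$ and $xf_0$ belong to $L_2(F_0)$.

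We now construct the test, assuming (2.3). The idea of orthogonalizing Cramér–von Mises components is due to Durbin, Knott and Taylor [5]. The bound (2.5) below allows it to be used without a score function. For $g\in L_2(F_0)$, let $\zeta(g)$ be the sequence

$$\zeta_j(g)=\sqrt2\,\pi j\int g\,\sin(\pi jF_0)\,dF_0,\qquad j\ge1.$$

Parseval's identity gives $\sum_j(\pi j)^{-2}\zeta_j(g)^2=\|g\|_2^2$, and direct integration gives

$$\zeta_j(K_n(\cdot,s))=(2/n)^{1/2}\sum_{i=1}^nw_i(s)\cos\{\pi jF_0(\eta_i(s))\}.$$

Let $V_m$ be the space of sequences that vanish after the $m$th place and are orthogonal to $\zeta(f_0)$ and $\zeta(xf_0)$. These spaces increase and $\dim V_m\ge m-2$. The Gram–Schmidt procedure therefore gives orthonormal sequences $v_j\in V_{j+2}$, $j\ge1$, that span $\bigcup_mV_m$. Acting coordinatewise on vector functions, set

$$\tilde\zeta_j(g)=\langle v_j,\zeta(g)\rangle,\qquad T(g)=\sum_{j\ge1}(\pi j)^{-2}\|\tilde\zeta_j(g)\|^2.$$

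With $\mathcal L=\operatorname{span}\{f_0,xf_0\}$, we claim that for scalar $g$,

$$T(g)\le9\|g\|_2^2,\qquad T(g)=0\iff g\in\mathcal L.\tag{2.5}$$

By Bessel's inequality, $\sum_{j\le m}\tilde\zeta_j^2\le\sum_{j\le m+2}\zeta_j^2$. Multiply by $m^{-2}-(m+1)^{-2}$, sum over $m$, and use $\max(1,j-2)\ge j/3$ to get the inequality. Clearly $T$ vanishes on $\mathcal L$. If $T(g)=0$, then for each $m$ some $g_m\in\mathcal L$ has the same first $m$ components as $g$. Since $\mathcal L$ is finite dimensional, $g_m$ is unique for large $m$. It is then independent of $m$ and equals $g$.

The test statistic is

$$T_n=T\big(\hat\Sigma^{-1/2}K_n(\cdot,\hat\theta_n)\big),\qquad \hat\Sigma=n^{-1}\sum_{i=1}^nw_i(\hat\theta_n)w_i(\hat\theta_n)'.$$

**COROLLARY 2.1.** *Assume $H_0$ and (2.1)–(2.3). Let $\Sigma=Ew_1w_1'$ be nonsingular and $n^{1/2}(\hat\theta_n-\theta)=O_p(1)$. Then*

$$T_n\xrightarrow{d}\sum_{j\ge1}(\pi j)^{-2}\|Z_j\|^2\overset d=\int_0^1\|B(u)\|^2du,$$

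*where the $Z_j$ are independent $N(0,I_r)$ vectors and $B$ is an $r$-dimensional Brownian bridge.*

PROOF. By (2.1), $\hat\Sigma\to\Sigma$ in probability, because $n^{-2}\sum L_i^2\to0$. By (2.5), $T^{1/2}$ is a continuous seminorm that annihilates the drift in Theorem 2.1(a). Hence

$$T_n^{1/2}=T(\Sigma^{-1/2}K_n(\cdot,\theta))^{1/2}+o_p(1).\tag{2.6}$$

Now $\tilde\zeta_j(\Sigma^{-1/2}K_n(\cdot,\theta))=n^{-1/2}\sum_i\Sigma^{-1/2}w_i\psi_j(\eta_i)$, where the $\psi_j$ are orthonormal and centered under $F_0$. By the martingale central limit theorem, finitely many of these vectors converge jointly to the corresponding $Z_j$. Each has mean squared norm $r$, so the tail of the series is small in mean, uniformly in $n$. □

For $r=1$ the limit is the ordinary Cramér–von Mises law. For larger $r$, see Kiefer [9].

Next, consider alternatives $H_{1n}$ under which the law on $\mathcal F_0$ is unchanged, while $\eta_1,\dots,\eta_n$ are i.i.d., independent of $\mathcal F_0$, with d.f. $F_0+n^{-1/2}\delta G$. Here $0<\delta<1$, $G=\tilde F-F_0$, and $\tilde F$ is a d.f. with $d\tilde F/dF_0\in L_2(F_0)$.

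**THEOREM 2.2.** *Suppose the assumptions of Corollary 2.1 hold under $H_0$. Then, under $H_{1n}$,*

$$T_n\xrightarrow{d}\sum_{j\ge1}(\pi j)^{-2}\big\|Z_j+\delta\tilde\zeta_j(G)\Sigma^{-1/2}Ew_1\big\|^2.$$

*If $Ew_1\ne0$, the limiting power exceeds the level whenever $G\notin\mathcal L$. This includes every such $\tilde F\neq F_0$ that has the same mean and the same finite variance as $F_0$.*

PROOF. With $\psi=d\tilde F/dF_0-1$, the log likelihood ratio under $H_0$ is

$$\delta n^{-1/2}\sum_i\psi(\eta_i)-\delta^2E\psi^2(\eta_1)/2+o_p(1).$$

Contiguity preserves (2.6) and the negligibility of the tail of the series. Le Cam's third lemma gives the stated shifts. The power assertion follows from (2.5) and the strict stochastic monotonicity of noncentral chi-square laws.

Finally, suppose the two moments agree and $G=(a+bx)f_0$ a.e. $F_0$. By continuity, $(a+bx)G(x)\ge0$ on the support of $F_0$. The function $G$ is constant on each bounded gap of the support and zero on each unbounded gap, so this inequality holds everywhere. Equality of the moments gives

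$$0=\int(a+bx)G(x)\,dx\ge\int(a+bx)^2f_0(x)\,dx.$$

Thus $a=b=0$ and $G\equiv0$. □

## 3. Some applications

Condition (2.3) holds for every bounded unimodal density, including the uniform, exponential and Cauchy densities. It also holds for gamma densities with shape greater than $2/3$. Conditions (2.1) and (2.2) can be arranged by self-weighting, a device of Ling [13]. As in [11], the initial values needed to evaluate the model functions are regarded as observed.

**3.1. General smooth models.** Suppose $\Theta$ is compact and convex, and $\mu_i,\sigma_i$ are continuously differentiable on it. Then

$$S_i\le\bar S_i:=\sup_\Theta(\|\dot\mu_i\|+\|\dot\sigma_i\|)\big/\inf_\Theta\sigma_i<\infty.$$

The weights $w_i=1/(1+\bar S_i)$ do not depend on $s$, are positive, and satisfy (2.1) and (2.2). Given a root-$n$ consistent estimator, the results of Section 2 therefore need no moment assumption on the series.

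**3.2. ARMA–GARCH models.** With $\mathsf B$ the backward shift, let

$$a(\mathsf B)y_i=b(\mathsf B)\varepsilon_i,\qquad\varepsilon_i=\eta_i\sqrt{h_i},\qquad h_i=\alpha_0+\sum_j\alpha_j\varepsilon_{i-j}^2+\sum_j\beta_jh_{i-j},$$

with arbitrary finite orders. Assume a stationary, ergodic, nonanticipative solution with $E|y_0|^\iota<\infty$ for some $\iota>0$. Assume also that the $\alpha_j,\beta_j$ are positive, $\sum\beta_j<1$, and $b$ has no zeros in the closed unit disc. Then $Y_i:=1+\sum_{j\ge1}e^{-\sqrt j}|y_{i-j}|$ is finite almost surely.

On a small ball $U$, the filters defining $\varepsilon_i(s)$ and $h_i(s)$, and their derivatives, have coefficients $O(\rho^j)$ for some $\rho<1$. Hence $\sup_U\|\dot\mu_i\|\le CY_i$ and

$$\sup_U\|\dot h_i\|\le C\sum_{j\ge1}\rho^j\Big(1+\sum_{k\ge0}\rho^k|y_{i-j-k}|\Big)^2\le CY_i^2.$$

Since $h_i$ is bounded away from zero on $U$, we get $S_i\le CY_i^2$. The weights $w_i=Y_i^{-2}$ thus satisfy (2.1) and (2.2). The symmetry of $F_0$ and the finite variance of $y_i$ used in Section 3.2 of [11] are not needed.

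## 4. Some general results

Let $H$ be a continuous d.f., identified with its measure. For each $n$, let $\eta_{ni}$, $1\le i\le n$, be adapted to a filtration, each having d.f. $H$ and being independent of the past. Let $\gamma_{ni},\tau_{ni},\xi_{ni}$ be predictable, and put $\phi_{ni}(x)=x+x\tau_{ni}+\xi_{ni}$. Define

$$\tilde U_n(x)=n^{-1/2}\sum_{i=1}^n\gamma_{ni}[I(\eta_{ni}\le\phi_{ni}(x))-H(\phi_{ni}(x))],$$

and let $U_n^*$ be the same process with $\phi_{ni}(x)=x$. Call the array *admissible* if

$$n^{-1}\sum_i\gamma_{ni}^2=O_p(1),\qquad\max_i\big(n^{-1/2}|\gamma_{ni}|+|\tau_{ni}|+|\xi_{ni}|\big)=o_p(1).$$

Say that it has *range* $\epsilon_n$ if $P(\max_i|\tau_{ni}|\vee|\xi_{ni}|>\epsilon_n)\to0$. The conclusion of Theorem 4.1 of [11] is

$$\sup_x|\tilde U_n(x)-U_n^*(x)|=o_p(1).\tag{4.1}$$

An atom of mass in $(0,1)$ destroys (4.1) even for nonrandom shifts, so continuity of $H$ is no real restriction.

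Let $N(x,\epsilon)=\{y:|y-x|\le\epsilon(1+|x|)\}$. Define the local concentration function

$$Q(x,\epsilon,s)=\sup\{H(J):J\subset N(x,\epsilon)\text{ an interval},\ |J|\le s(1+|x|)\},$$

and put

$$\Delta_n=\sup_x\int_{e^{-\sqrt n}}^{\epsilon_n}Q(x,\epsilon_n,s)\,\frac{ds}s.$$

Let $\kappa_1=1$ and $\kappa_{\ell+1}=2^{\kappa_\ell}$, and write $\log^*z=\ell$ when $\kappa_\ell\le z<\kappa_{\ell+1}$.

**THEOREM 4.1.** *Let $\epsilon_n\to0$ and $\log(1/\epsilon_n)=o(\sqrt n)$.*

(a) *If (4.1) holds for every array of range $\epsilon_n$ with $\gamma_{ni}\equiv1$, then $\Delta_n\to0$.*

(b) *Suppose $\log^*n-\log^*(1/\epsilon_n)$ is bounded above. Then (4.1) holds for every admissible array of range $\epsilon_n$ if and only if $\Delta_n\to0$.*

(c) *With no restriction on the range, (4.1) holds for every admissible array if*

$$\lim_{\epsilon\to0}\ \sup_x\int_0^\epsilon Q(x,\epsilon,s)\{\log^*(1/s)\}^2\,\frac{ds}s=0.\tag{4.2}$$

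Part (b) covers $\epsilon_n=n^{-c}$, and also $\epsilon_n=1/\log\cdots\log n$ with any fixed number of logarithms. For still slower rates we do not obtain an exact criterion. The next result shows that $\Delta_n\to0$ is then insufficient, and that some extra factor in (4.2) is needed.

**PROPOSITION 4.1.** *There is a compactly supported, absolutely continuous $H$ with*

$$\int_0^1\sup_xH((x,x+s])\,\frac{ds}s<\infty\tag{4.3}$$

*for which (4.1) fails for some admissible array with $\gamma_{ni}\equiv1$ and $\tau_{ni}\equiv0$.*

**Example 1.** A bounded density and $E(\log^+|\eta|)^{1+a}<\infty$, for some $a>0$, give $\sup_xH(N(x,s))=O((\log1/s)^{-1-a})$. Thus (c) contains Theorem 4.1 of [11]. Some tail condition is necessary. If $H$ spreads mass $2^{-j}$ uniformly over $[e^{2^j},e^{2^j}+1]$, $j\ge1$, and $\epsilon_n=n^{-1/2}$, then $\Delta_n\ge1-o(1)$ along $n=4^j$.

**Example 2.** Let $H$ live on $[0,1]$, be smooth away from $0$, and equal $(\log1/x)^{-1}(\log\log1/x)^{-a}$ near $0$. By (a) and (c), (4.1) holds for all admissible arrays exactly when $a>1$. The entropy integral used in [11, 12] is finite only when $a>2$.

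Sufficiency rests on the following inequality. Its truncation step follows Ossiander [15]. We then track the conditional law of a maximizer, a device familiar from Bayesian regret analysis [17]. This shows that an observation is charged its full variance at no more than one level in each range $[\kappa_\ell,\kappa_{\ell+1})$.

Let $X_1,\dots,X_n$ be adapted to $(\mathcal F_i)$, with conditional laws $P_i$ given $\mathcal F_{i-1}$. Let $a_i$ be predictable, and put

$$M(x)=\sum_ia_i[I(X_i\le x)-P_i((-\infty,x])],\qquad M(-\infty)=0.$$

Let $1\le m<\bar k$ with $2^{\bar k}\ge\sqrt n/2$. Let $\mathcal P_m,\dots,\mathcal P_{\bar k}$ be successively finer partitions of $\mathbb R$ into left-open, right-closed intervals, with $\log|\mathcal P_k|\le A2^k$. Write $J_k(x)$ for the cell of $\mathcal P_k$ containing $x$, and $x_k$ for its left endpoint.

**LEMMA 4.1.** *Suppose constants $\omega_\ell\ge1$ and $b_k(J)\ge4^{-k}$ satisfy $\omega_{\log^*k}P_i(J)\le b_k(J)$ for all $i$, $k$ and $J\in\mathcal P_k$. Put*

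$$\Gamma=\max_x\sum_{k=m}^{\bar k}2^kb_k(J_k(x)),\qquad\Omega=1+\sum_{\ell\le\log^*\bar k}\omega_\ell^{-1}.$$

*If $\sum a_i^2\le1$ and $\max|a_i|\le4^{-m}$, then for $0<\Lambda\le1$,*

$$E\sup_x|M(x)-M(x_m)|\le C_A(\Omega\Lambda+\Gamma/\Lambda).$$

PROOF. Since the $a_i$ may be replaced by $-a_i$, it suffices to bound the one-sided supremum.

*Truncation.* Let $k_i=k_i(x)$ be the first $k$ with $b_k(J_k(x))<\Lambda|a_i|$, or $\bar k$ if there is none. Then $k_i>m$. For $m\le k<\bar k$ and $J=J_{k+1}(x)$, put

$$g_{ik}(J)=a_iI(k_i>k)I(x_k<X_i\le x_{k+1})+|a_i|I(k_i=k+1)I(X_i\in J).$$

This depends on $x$ only through $J$. With $J^-=J_k(x)$,

$$|g_{ik}(J)|\le|a_i|I(X_i\in J^-),\qquad\Lambda|g_{ik}(J)|\le b_k(J^-).$$

Let $\bar g_{ik}=g_{ik}-E(g_{ik}\mid\mathcal F_{i-1})$. For the $i$th summand, split $(x_m,x]$ at $x_{m+1},\dots,x_{k_i}$ and bound the last piece by $J_{k_i}(x)$. This gives

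$$M(x)-M(x_m)\le\sum_{k,i}\bar g_{ik}(J_{k+1}(x))+2\sum_i|a_i|P_i(J_{k_i}(x)).$$

We have $P_i(J_{k_i}(x))\le\Lambda|a_i|+2\Gamma/\sqrt n$ and $\sum|a_i|\le\sqrt n$. The last term is therefore at most $2\Lambda+4\Gamma$.

Let $x^*$ maximize the double sum, chosen from one representative of each cell of $\mathcal P_{\bar k}$. Write $J_k^*=J_k(x^*)$ and $b_k^*=b_k(J_k^*)\le\Gamma2^{-k}$. Define

$$\pi_i(J)=P(x^*\in J\mid\mathcal F_i),\qquad\vartheta_\ell=8^{-\kappa_{\ell+1}},\qquad T_\ell(J)=n\wedge\min\{i\ge0:\pi_i(J)\ge\vartheta_\ell\}.$$

Below, $\ell=\log^*k$. We split the sum over $i$ at $T_\ell(J^*_{k+1})$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the variable

$$\exp\{\lambda\bar g_{ik}(J)-\lambda^2a_i^2P_i(J^-)\}\tag{4.4}$$

has conditional mean at most one for $0<\lambda\le\Lambda/b_k(J^-)$.

*Early terms.* For $J\in\mathcal P_{k+1}$, let $Z_k(J)$ be the product of (4.4) over $i\le T_\ell(J)$, with $\lambda=\Lambda/b_k(J^-)$. Its average $\bar Z_k$ over $J$ has mean at most one, and $\log Z_k(J)\le A2^{k+1}+\bar Z_k$. Hence

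$$\sum_{i\le T_\ell(J^*_{k+1})}\bar g_{ik}(J^*_{k+1})\le\frac{b_k^*}\Lambda(A2^{k+1}+\bar Z_k)+\Lambda\sum_{i\le T_\ell(J^*_{k+1})}a_i^2\frac{P_i(J_k^*)}{b_k^*}.\tag{4.5}$$

Summed over $k$, the first term has mean at most $(2A+1)\Gamma/\Lambda$.

For fixed $\ell$, $T_\ell(J_k^*)$ is nondecreasing in $k$, because the cells are nested. The time intervals $(T_\ell(J_k^*),T_\ell(J^*_{k+1})]$ are therefore disjoint. Their total contribution to the second term, over all $k$ with $\log^*k=\ell$, is at most $\Lambda/\omega_\ell$.

It remains to treat $i\le T_\ell(J_k^*)$. For $J\in\mathcal P_k$, the event $\{i\le T_\ell(J)\}$ belongs to $\mathcal F_{i-1}$, and on it $\pi_{i-1}(J)<8^{-k}$. Conditioning on $\mathcal F_{i-1}$, the expected contribution at level $k$ is

$$\Lambda E\sum_ia_i^2\sum_{J\in\mathcal P_k}\pi_{i-1}(J)I(i\le T_\ell(J))\frac{P_i(J)}{b_k(J)}\le\Lambda8^{-k}4^k,$$

since $\sum_JP_i(J)=1$. So the second terms in (4.5) have total mean at most $\Omega\Lambda$.

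*Late terms.* Put $c_k=2^{(k-\kappa_\ell)/2}$. Let $Z_k'(J)$ be $I(T_\ell(J)<n)$ times the product of (4.4) over $i>T_\ell(J)$, with $\lambda=\Lambda/(c_kb_k(J^-))$. By the maximal inequality for the martingale $\pi_i(J)$,

$$EZ_k'(J)\le P(T_\ell(J)<n)\le P(x^*\in J)/\vartheta_\ell.$$

Thus $\bar Z_k'=\vartheta_\ell\sum_JZ_k'(J)$ has mean at most one. Since $\log(1/\vartheta_\ell)=2^{\kappa_\ell}\log8$,

$$\sum_{i>T_\ell(J^*_{k+1})}\bar g_{ik}(J^*_{k+1})\le\frac{c_kb_k^*}\Lambda(2^{\kappa_\ell}\log8+\bar Z_k')+\frac\Lambda{c_k\omega_\ell}.$$

Here $c_k2^{\kappa_\ell}\le2^k$, $c_kb_k^*\le\Gamma2^{-k/2}$, and $\sum_{k:\log^*k=\ell}c_k^{-1}\le4$. Summing over $k$ completes the proof. □

We shall use a covering fact. For fixed $D\ge1$ and small $\epsilon$, the window $N(x,D\epsilon)$ is covered by boundedly many windows $N(z_j,\epsilon)$ with centers in it. Consequently

$$Q(x,D\epsilon,Ds)\le C_D\sum_jQ(z_j,\epsilon,s)\quad\text{for all }s>0.\tag{4.6}$$

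Also, continuity of $H$ gives $p_n:=\sup_xH(N(x,3\epsilon_n))\to0$.

PROOF OF THEOREM 4.1, SUFFICIENCY. In case (c), choose a range $\epsilon_n\ge1/n$ for the array, with $\epsilon_n\to0$. Write $\epsilon=\epsilon_n$, fix $m$, and put $a_i=n^{-1/2}\gamma_{ni}$. By predictable truncation and multiplication by a constant, we may assume

$$\sum a_i^2\le1,\qquad|a_i|\le4^{-m},\qquad|\tau_{ni}|\vee|\xi_{ni}|\le\epsilon.$$

For large $n$, the truncation changes the array only with arbitrarily small probability. We apply Lemma 4.1 to $X_i=\phi_{ni}^{-1}(\eta_{ni})$ and to $X_i=\eta_{ni}$, with $\sqrt n/2<2^{\bar k}\le\sqrt n$.

Cut $\mathbb R$ into blocks at the points $\pm((1+\epsilon)^j-1)$, $j\ge0$. Let $z_B$ be the endpoint of block $B$ nearest $0$. Then $|B|=\epsilon(1+|z_B|)$ and $\phi_{ni}(B)\subset N(z_B,3\epsilon)$. These windows have bounded overlap, so their masses $p_B$ satisfy $\sum_Bp_B\le C$.

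At level $k$, cut each block with $p_B>8^{-k}$ into $2^{2^k}$ equal parts. Group the other blocks greedily into at most $C8^k$ runs of consecutive blocks, each with $\sum p_B\le2\cdot8^{-k}$. Let $\mathcal P_k$ be generated by all cuts made at levels up to $k$. Then $\log|\mathcal P_k|\le A2^k$ for an absolute constant $A$.

Let $q(J)$ be the supremum of $H(\phi(J))$ over affine maps $\phi$ with $|\tau|\vee|\xi|\le\epsilon$. For $x\in B$,

$$q(J_k(x))\le Q(z_B,3\epsilon,2\epsilon2^{-2^k})+2\cdot8^{-k}.$$

Take $b_k(J)=\omega_{\log^*k}\,q(J)+4^{-k}$, where $1\le\omega_\ell\le\ell^2$ will be chosen below. Then $\Gamma\le C2^{-m}+\Gamma_n$, with

$$\Gamma_n=\sup_z\sum_{k=1}^{\bar k}\omega_{\log^*k}\,2^kQ(z,3\epsilon,2\epsilon2^{-2^k}).$$

At each of the at most $C_m$ cut points of $\mathcal P_m$, the difference $\tilde U_n-U_n^*$ has second moment at most $p_n$. Thus

$$E\sup_x|\tilde U_n(x)-U_n^*(x)|\le C_m\sqrt{p_n}+C\{\Omega\Lambda+(2^{-m}+\Gamma_n)/\Lambda\}.$$

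We let $n\to\infty$, then $m\to\infty$, then $\Lambda\to0$. It therefore suffices to choose the $\omega_\ell$ so that $\Omega$ is bounded and $\Gamma_n\to0$. By monotonicity,

$$2^kQ(z,3\epsilon,2\epsilon2^{-2^k})\le3\int_{\epsilon2^{-2^k}}^{\epsilon2^{-2^{k-1}}}Q(z,3\epsilon,2s)\,\frac{ds}s.\tag{4.7}$$

For (c), take $\omega_\ell=\ell^2$. Then $\Omega$ is bounded. On the range of integration in (4.7), $\log^*k\le\log^*(1/s)$, so (4.6) and (4.2) give $\Gamma_n\to0$.

For (b), note that for large $j$,

$$\Delta_j\ge\tfrac12\sqrt j\,\sup_xH(N(x,e^{-\sqrt j}/2)).$$

Taking the largest $j$ with $e^{-\sqrt j}\ge6\epsilon_n$ shows that $p_n\log(1/\epsilon_n)\to0$. Let $k^\circ=\lfloor\frac12\log_2(1/p_n)\rfloor$. Take $\omega_\ell=\ell^2$ for $\ell<\log^*k^\circ$, and $\omega_\ell=1$ otherwise. Since $\log^*k^\circ\ge\log^*(1/\epsilon_n)-C$, the rate assumption makes $\Omega$ bounded.

The terms of $\Gamma_n$ with $k<k^\circ$ total at most $(k^\circ)^2\sqrt{p_n}\to0$. For large $n$ we have $\epsilon2^{-2^{\bar k}}\ge e^{-\sqrt n}$, so by (4.6) and (4.7) the other terms total at most $C\Delta_n\to0$. □

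The converse uses a binary search carried out in blocks of time, as in the lower bounds of Ben-David, Pál and Shalev-Shwartz [2].

PROOF OF THEOREM 4.1(a). Suppose $\Delta_n$ is bounded away from zero along a subsequence, and work along it with $\epsilon=\epsilon_n$. By (4.6) and monotonicity, there are points $z=z_n$ and a constant $c>0$ such that

$$\sum_{0\le j<\sqrt n}q_j\ge c,\qquad q_j:=Q(z,\epsilon/8,4^{-j-2}\epsilon)\le p_n.$$

Let $I_0=N(z,\epsilon/8)$. Choose intervals $G_j\subset I_0$ with $H(G_j)=q_j$ and $|G_j|\le4^{-j-1}|I_0|$.

Among the indices with $q_j\ge c/(2\lceil\sqrt n\rceil)$, select a set whose masses sum to a number in $[c/2,c]$. Put $m_j=\lfloor nq_j/c\rfloor$ for selected $j$, and $m_j=0$ otherwise. Stage $j$ uses the next $m_j$ observations. Let $Z_j$ be the number of them in $G_j$, minus $m_jq_j$.

The $Z_j$ are independent. For selected $j$, $m_jq_j\ge nq_j^2/(2c)$ is bounded away from zero. The inequality $E|Z|\ge(EZ^2)^{3/2}/(EZ^4)^{1/2}$ then gives $EZ_j^+\ge c'\sqrt n\,q_j$. Since $\sum_j\operatorname{Var}Z_j^+\le np_n$,

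$$n^{-1/2}\sum_jZ_j^+\ge c'c/2+o_p(1).\tag{4.8}$$

Stage $j$ begins with an interval $I_j\subset I_0$ of length $4^{-j}|I_0|$. Throughout the stage, use $\phi_j(x)=x+\tau(x\pm1)$, where the sign is that of $z$ (plus if $z=0$). Choose $\tau$ to send the left endpoint of the middle half of $I_j$ to the left endpoint of $G_j$. Then $|\tau|\le\epsilon/2$, the image of the middle half contains $G_j$, and $\phi_j(I_0)\subset N(z,\epsilon)$.

Let $I_{j+1}$ be the right quarter of $I_j$ if $Z_j>0$, and the left quarter otherwise. Leave unused observations unperturbed. This defines a predictable array of range $\epsilon_n$.

Let $x^*$ be the midpoint of the final interval and $y$ the left endpoint of $I_0$. Given all the $Z_j$, the intervals $A_j=(\phi_j(y),\phi_j(x^*)]$ are fixed and the stages are independent. The centered count in $A_j$ during stage $j$ has conditional mean

$$\begin{cases}Z_j(1-H(A_j))/(1-q_j)&\text{if }Z_j>0,\text{ since }G_j\subset A_j,\\ -Z_jH(A_j)/(1-q_j)&\text{if }Z_j\le0,\text{ since }G_j\cap A_j=\emptyset.\end{cases}$$

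In both cases this is at least $(1-p_n)Z_j^+$. The conditional variance is at most $2m_jp_n$. The unused observations contribute conditional mean zero and variance at most $np_n$. By (4.8),

$$\tilde U_n(x^*)-\tilde U_n(y)\ge c'c/2+o_p(1).$$

But $U_n^*(x^*)-U_n^*(y)=o_p(1)$ by asymptotic equicontinuity of the ordinary empirical process, because $H(I_0)\to0$. Hence (4.1) fails. □

PROOF OF PROPOSITION 4.1. We arrange for many searches to run at the same time.

*The measure.* Fix $0<\nu\le1/4$ and an integer $D\ge100/\nu$, and put $d=\nu/D$. We construct finitely many measures $\lambda_l$, called layers, in $D$ consecutive groups, together with lengths $\nu=\delta_0>\delta_1>\cdots$. An $l$-cell is an interval $(j\delta_l,(j+1)\delta_l]\subset(0,\nu]$.

A group starting with layer $l_0+1$ has $R=\nu/\delta_{l_0}$ layers. Its *candidates* are the $l_0$-cells, numbered $1,\dots,R$. For a layer $l$ of this group, take an integer $s_l$ and put

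$$\delta_l=4^{-s_l}\delta_{l-1}/(R+1),\qquad q_l=d/(Rs_l).$$

Let $\lambda_l$ spread mass $q_l$ uniformly on each *tooth* $(j\delta_{l-1},j\delta_{l-1}+\delta_l]$, $|j|\le\nu/\delta_{l-1}$. Write $|\lambda_l|$ for its total mass. Its integral in (4.3) is at most

$$q_l\{1+\log(\delta_{l-1}/\delta_l)\}+|\lambda_l|\log(1/\delta_{l-1}).$$

Choose the $s_l$ successively so large that this is at most $2d/R$, that $|\lambda_l|\le d/R$, and that

$$\{(R+1)\nu|\lambda_l|/\delta_{l-1}\}^{1/2}+(Rq_l)^{1/2}\le2^{-l-1}.\tag{4.9}$$

Then $\lambda=\sum\lambda_l$ has mass at most $\nu$, and its integral in (4.3) is at most $2\nu$. Suppose $H=\lambda$ on $[-2\nu,2\nu]$. Regarding $H$ as a mixture, attach to each observation a label recording its layer, if any.

*The shifts.* Take $\xi_{ni}=-\sum_lz_{il}$, where $z_{il}\in[0,\delta_{l-1}-2\delta_l]$ is a multiple of $\delta_l$. Then $|\xi_{ni}|<\nu$. After translation by $-\xi_{ni}$, each $(l-1)$-cell contains exactly one tooth of layer $l$. That tooth lies within $(z_{il},z_{il}+2\delta_l]$, measured from the left end of the cell. Thus the layers can be positioned separately.

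Each group divides the whole sample into its own $2R$ slots of $\lfloor n/(2R)\rfloor$ observations. In slot $c+u$, its $u$th layer, say $l$, serves candidate $c$, for $1\le c,u\le R$. By then that candidate has been narrowed to one $(l-1)$-cell.

Divide every $(l-1)$-cell into $R+1$ equal regions, numbered $0,\dots,R$. Starting from region $c$ of the candidate's cell, run $s_l$ stages of $\lfloor n/(2Rs_l)\rfloor$ observations. At each stage, place the tooth in the middle half of the current interval. Let $Z$ be the centered count of layer-$l$ observations in this tooth. Pass to the right quarter if $Z>0$, and to the left quarter otherwise. The search ends with an $l$-cell. Whenever the layer is idle, set $z_{il}=0$.

Let $V_{cl}$ be $n^{-1/2}$ times the sum of $Z^+$ over these stages. The stage counts are i.i.d. binomial. Hence $\operatorname{Var}V_{cl}\le q_l$, and $EV_{cl}$ does not depend on $c$. By the central limit theorem, $EV_{cl}\ge\sqrt d/(5R)$ for large $n$.

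*The gain.* The first group has one candidate. The outcome of its search is a candidate of the second group, whose outcome is a candidate of the third, and so on. Let $x^*$ be the midpoint of the last outcome. Write

$$\tilde U_n(x^*)-\tilde U_n(-\nu)=\sum_lM_l(x^*),$$

where $M_l$ is the centered process of layer $l$.

Let $y_l$ be the left endpoint of the layer-$l$ region containing $x^*$, and let $c$ be the number of that region. Teeth of layer $l$ enter this region only while candidate $c$ is served. Therefore $M_l(x^*)=M_l(y_l)+V_{cl}$.

There are $(R+1)\nu/\delta_{l-1}$ possible values of $y_l$, and $EM_l(y)^2\le|\lambda_l|$ for each fixed $y$. Thus (4.9) gives $E|M_l(x^*)-EV_{1l}|\le2^{-l-1}$. Since $\sum_lEV_{1l}\ge D\sqrt d/5\ge2$, Markov's inequality yields

$$P\{\tilde U_n(x^*)-\tilde U_n(-\nu)\ge1\}\ge1/2\quad\text{for all large }n.$$

Finally, place translates of these measures, for $\nu=4^{-j}$, $j\ge1$, in disjoint intervals of length $4\nu$ within a bounded set. Spread the remaining mass uniformly on another interval. The resulting $H$ satisfies (4.3). At sample size $n$, use the $j(n)$th construction, with $j(n)\to\infty$ sufficiently slowly. The array is admissible and the corresponding increment of $U_n^*$ is $o_p(1)$, so (4.1) fails. □

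PROOF OF THEOREM 2.1. Let $|||\cdot|||$ denote the $L_2(F_0)$ norm in case (a) and the supremum norm in case (b). In each case $(1+|x|)f_0$ has finite norm.

*Smoothness of $F_0$.* Put

$$\rho_\delta(x)=\sup_{0<\|z\|\le\delta}\|z\|^{-1}|F_0(x+e(x)'z)-F_0(x)-f_0(x)e(x)'z|.$$

We claim that $F_0$ satisfies (4.2) and that $|||\rho_\delta|||\to0$ as $\delta\to0$.

Let $u(x)=\operatorname{sign}(x)\log(1+|x|)$. By (2.3), the density $g$ of $u(\eta_1)$ is in $L_3(\mathbb R)$. For $s\le1/2$, the set $u(N(x,s))$ lies within $2s$ of $u(x)$. Hölder's inequality gives $F_0(N(x,s))\le Cs^{2/3}$, and hence (4.2).

By Lebesgue's differentiation theorem, $\rho_\delta\to0$ a.e. For $\delta\le1/2$ we also have $\rho_\delta\le5g^*\circ u$ a.e., where $g^*\in L_3$ is the Hardy–Littlewood maximal function of $g$. Since $\int(g^*)^2g<\infty$, dominated convergence gives $\|\rho_\delta\|_2\to0$. Under (2.4), uniform convergence follows from

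$$\rho_\delta(x)\le(1+|x|)\sup_{y\in N(x,\delta)}|f_0(y)-f_0(x)|.$$

*Fixed weights.* It suffices to treat scalar weights. First replace $w_i(s)$ by $w_i$. Splitting into positive and negative parts, assume $w_i\ge0$. By (2.2), we can choose $\epsilon_n\to0$ so slowly that

$$\epsilon_n^{-1}E[w_1S_1I(S_1>\epsilon_n\sqrt n)]\to0.$$

This expression bounds the mean of $n^{-1/2}\sum w_iI(S_i>\epsilon_n\sqrt n)$. We may therefore use the weights $\gamma_{ni}=w_iI(S_i\le\epsilon_n\sqrt n)$ in $K_n$.

Let $r_{ni}=\sup_{\|t\|\le b}\|\sqrt n\,d_i(\theta+n^{-1/2}t)-\dot d_it\|$. Then $r_{ni}\le2bS_i$ for large $n$, and $Ew_1r_{n1}\to0$ by dominated convergence. Fix $\|t_0\|\le b$ and $0<\delta<1$. For $\|t\|\le b$ with $\|t-t_0\|\le\delta$, the threshold $x+e(x)'d_i(\theta+n^{-1/2}t)$ lies between

$$x_{ni}^\pm=x+n^{-1/2}\{e(x)'\dot d_it_0\pm(1+|x|)(\delta S_i+r_{ni})\}.$$

On each half-line these are predictable affine perturbations, of size $O(\epsilon_n)$ wherever $\gamma_{ni}\ne0$. Theorem 4.1(c) gives, uniformly in $x$,

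$$n^{-1/2}\sum_i\gamma_{ni}[I(\eta_i\le x_{ni}^\pm)-I(\eta_i\le x)]=n^{-1/2}\sum_i\gamma_{ni}[F_0(x_{ni}^\pm)-F_0(x)]+o_p(1).$$

Monotonicity of the indicators and the ergodic theorem now yield

$$|R_n(x,t)|\le(1+|x|)f_0(x)\{2\delta Ew_1S_1+o_p(1)\}+O_p(1)\rho_{C\epsilon_n}(x)+o_p(1),$$

where the stochastic terms do not depend on $x$ or $t$. Take norms, let $t_0$ range over a finite $\delta$-net, and let $\delta\to0$. This proves (a) and (b) for fixed weights.

*Varying weights.* Write $s=\theta+n^{-1/2}t$ and $v_{ni}(t)=\sqrt n(w_i(s)-w_i)$. We must show that

$$n^{-1}\sum_iv_{ni}(t)[I(\eta_i(s)\le x)-F_0(x)]=o_p(1)$$

uniformly in $x$ and $\|t\|\le b$. Removing the indices with $L_i\vee S_i>D$ costs at most $bn^{-1}\sum L_iI(L_i\vee S_i>D)$, whose mean is small for large $D$. Replacing $v_{ni}(t)$ by its value at a point of a finite $\delta$-net costs at most $\delta n^{-1}\sum L_i$.

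For the remaining indices,

$$|I(\eta_i(s)\le x)-I(\eta_i\le x)|\le I\{\eta_i\in N(x,bD/\sqrt n)\}.$$

The average of the right side tends to zero uniformly in $x$, by the Glivenko–Cantelli theorem. We are left with finitely many averages of $I(\eta_i\le x)-F_0(x)$ with bounded predictable weights. For each $x$ their variances are $O(1/n)$. Splitting the weights by sign and bracketing on a finite quantile grid makes the convergence uniform. This proves (a) and (b).

*Necessity.* In the model of (c), $\operatorname{Var}R_n(x,t)\le1$. Along any deterministic sequence $(x_n,t_n)$, convergence in probability to zero therefore forces the means to converge to zero. Thus

$$\sup_{x,\|t\|\le1}\big|\sqrt n\,[F_0(x+n^{-1/2}e(x)'t)-F_0(x)]-f_0(x)e(x)'t\big|\to0.$$

For small $z\ne0$, take $n=\lfloor z^{-2}\rfloor$ and $t=(z\sqrt n,0)'$. This shows that $F_0'=f_0$ everywhere. Taking $t=(1,0)'$ and $t=(0,1)'$ then exhibits $f_0$ and $xf_0$ as uniform limits of continuous functions vanishing at infinity. Hence (2.4) holds. □
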